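# The regularity threshold of the positons for the reverse space-time nonlocal short pulse equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-positon of the reverse space-time (RST) nonlocal short pulse equation with eigenvalues $ia$ and $-ib$, $a,b>0$, is a quotient of determinants. We study when its denominator has real zeros, in terms of the mismatch $\mu=\frac12\log(a/b)$. There are absolute constants $c,C>0$ with the following properties for all $N\ge2$. If $|\mu|\le c\log N/N$, the positon is globally regular and its potential $q(x,t)q(-x,-t)$ is bounded. If $|\mu|\ge(\log N+C)/(N-1)$, the potential blows up at a finite time. Hence the critical mismatch has the exact order $\log N/N$, and only conjugate eigenvalues give regular positons of every order. For $N=2$ the threshold is found exactly: it is the positive root of $\mu\tanh\mu=1$.

**Keywords:** Reverse space-time nonlocal short pulse equation, Darboux transformation, Positon, Blow-up, Isomonodromic deformation.

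## 1. Introduction

The short pulse equation of Schäfer and Wayne [2] models optical pulses that contain only a few cycles. It is integrable, and a hodograph transformation links it to the sine-Gordon equation [3]. Following the nonlocal reductions of Ablowitz and Musslimani [4], Yang and Yang [5] obtained its RST version. In the focusing case this reads
$$q_{xt}-2q+(qrq_x)_x=0,\qquad r(x,t)=-q(-x,-t).\tag{1.1}$$
Loop solitons and other exact solutions of (1.1) were constructed in [6,7].

Positons, which go back to Matveev [8], arise when the eigenvalues of a Darboux transformation (DT) coalesce. For local focusing equations they are the multiple-pole solitons, and they are regular at every order. Their behaviour at large time [9] and at large order [10,11] is known. Nonlocal solitons, in contrast, can collapse, as observed for nonlocal Schrödinger equations in [12,13].

Shan and Li [1] derived a determinant formula for the $N$-positon of (1.1) with eigenvalues $i\alpha_1,i\alpha_2$. For $|\alpha_1|\ne|\alpha_2|$ they found that $q$ and $r$ grow. They reported that the potential $qr$ of the two-positon nevertheless stays bounded, and they plotted it for $N=2,3$ with $(\alpha_1,\alpha_2)=(0.4,-0.5)$. They did not examine the zeros of the denominator. We know of no earlier criterion for such zeros at general order.

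This paper gives such a criterion for $\alpha_1>0>\alpha_2$, the sign pattern of all the positons plotted in [1]. Theorem 4.1 shows that the passage from regularity to blow-up takes place when $|\log|\alpha_1/\alpha_2||$ is of order $\log N/N$. The boundedness reported in [1] is therefore false in general. It fails for the two-positon with $(\alpha_1,\alpha_2)=(12,-1)$, and for the pair $(0.4,-0.5)$ at all large orders.

The proofs adapt four classical ideas: the vanishing lemma [14], isomonodromic deformation [15], the integration by parts behind the adiabatic theorem [16], and the real level curves of a real meromorphic function, as used in [17]. The forms needed here are proved below.

Section 2 recalls the degenerate DT and settles the case $N=2$. Section 3 confines the singular points to a region of size $O(N)$. Section 4 proves the main theorem, and Section 5 concludes.

## 2. Darboux transform of the RST nonlocal short pulse equation in the $(X,T)$-plane

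### 2.1. Hodograph transform

Put $q=u$, $r=v$, $dx=\rho\,dX-uv\,dT$ and $t=-T$. Then (1.1) becomes
$$u_{XT}=-2\rho u,\qquad v_{XT}=-2\rho v,\qquad \rho_T=-(uv)_X,$$
with $v(X,T)=-u(-X,-T)$. Writing the spectral parameter of [1] as $\lambda=i\alpha$, the Lax pair is
$$\Phi_X=\frac1{2\alpha}\begin{pmatrix}-\rho&-u_X\\ v_X&\rho\end{pmatrix}\Phi,\qquad \Phi_T=\begin{pmatrix}\alpha&u\\ v&-\alpha\end{pmatrix}\Phi.\tag{2.1}$$
For the zero seed, $\Phi=e^{\theta\sigma_3}$ with $\theta=T\alpha-X/(2\alpha)$. The $\sigma_j$ are the Pauli matrices. As in [1], solutions are understood in parametric form, so loops are allowed.

### 2.2. Degenerate $N$-fold Darboux transform

Let $\alpha_1=a>0$ and $\alpha_2=-b<0$, and set
$$\mu=\tfrac12\log\frac ab,\qquad z=\frac{\alpha-a}{\alpha+b}.$$
The degenerate Darboux matrix of [1] is, up to a constant factor, the polynomial $M=\alpha^NI+M^{(1)}\alpha^{N-1}+\cdots$ each of whose rows $(P,Q)$ satisfies
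$$Pe^{\theta}+Qe^{-\theta}=O\big((\alpha-a)^N\big),\qquad Pe^{\theta}-Qe^{-\theta}=O\big((\alpha+b)^N\big)\tag{2.2}$$
at $\alpha=a$ and $\alpha=-b$ respectively. This is a $2N\times2N$ linear system. Its determinant $W(X,T)$ is a nonzero constant multiple of the denominator $|W_N'|$ of [1]. Where $W\neq0$, the matrix $Me^{\theta\sigma_3}$ solves (2.1), and the $N$-positon is
$$q=-2M^{(1)}_{12},\qquad r=2M^{(1)}_{21},\qquad x=X-M^{(1)}_{11}+M^{(1)}_{22},\qquad t=-T.$$
Replacing $(X,T)$ by $(-X,-T)$ turns $M$ into $\sigma_1M\sigma_1$. With this choice of the additive constant in $x$, the reduction in (1.1) therefore holds.

We call a real point $(X,T)$ *singular* if $W(X,T)=0$. We call the positon *regular* if it has no singular point. A point is singular exactly when (2.2) has a *null pair*, that is, a nonzero real solution with $\deg P,\deg Q\le N-1$.

Rescaling $\alpha$, we assume $ab=1$ from now on, so that $a=e^\mu$ and $b=e^{-\mu}$. The conditions (2.2) have three symmetries:

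- $(P,Q)\mapsto(Q,P)$ changes $(X,T)$ into $(-X,-T)$.
- $(P,Q)\mapsto(-Q(-\alpha),P(-\alpha))$ exchanges $a$ and $b$.
- $(P,Q)\mapsto\alpha^{N-1}(P(1/\alpha),Q(1/\alpha))$ exchanges $a$ and $b$ and changes $(X,T)$ into $(-2T,-X/2)$.

So we may assume $\mu\ge0$. The singular set is invariant under a change of sign of $(X,T)$ and under the exchange $X\leftrightarrow2T$.

**Proposition 2.1.** *If a monic matrix polynomial $M$ of degree $N$ satisfies (2.2), then $\det M=(\alpha-a)^N(\alpha+b)^N$ and $W\ne0$. For $\mu=0$ the positon is regular, and*
$$M(\alpha)M(-\alpha)^{\mathsf T}=(1-\alpha^2)^NI.\tag{2.3}$$

*Proof.* Form a matrix from two polynomial rows satisfying (2.2), and multiply it on the right by $e^{\theta\sigma_3}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This shows that its determinant is divisible by $(\alpha-a)^N(\alpha+b)^N$, which gives $\det M$. The determinant of a null pair with either row of $M$ has degree less than $2N$, so it vanishes. The pair would then be parallel to both rows, which is impossible.

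Let $\mu=0$, and apply the divisibility to a row and the image of a row under the second symmetry. For the rows of $M$ this gives (2.3). For a null pair it gives $P(\alpha)P(-\alpha)+Q(\alpha)Q(-\alpha)=0$. Then $|P|^2+|Q|^2=0$ on the imaginary axis, a contradiction. ∎

**Proposition 2.2.** *Where $W\neq0$,*
$$x=X+\partial_T\log W,\qquad qr=-\partial_T^2\log W.\tag{2.4}$$
*A regular positon is real analytic in $(X,T)$ and has bounded potential $qr$. At a singular point, $qr$ has a double pole in $T$.*

*Proof.* Differentiation in $T$ sends the column of $W$ belonging to $\alpha^ke^{\pm\theta}$ to $\pm$ the column belonging to $\alpha^{k+1}e^{\pm\theta}$. Cramer's rule then gives $W_T/W=M^{(1)}_{22}-M^{(1)}_{11}$. Together with $x_T=-uv$, this proves (2.4).

For a pair of degree at most $N-1$, the functions $\hat P=P/(\alpha+b)^{N-1}$ and $\hat Q=Q/(\alpha+b)^{N-1}$ are polynomials in $z$ of degree at most $N-1$. The conditions (2.2) become
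$$\hat Q=-e^{2\theta}\hat P+O(z^N)\quad(z\to0),\qquad \hat P=e^{-2\theta}\hat Q+O(1/z)\quad(z\to\infty).\tag{2.5}$$
Let $H_-$ be the lower triangular $N\times N$ Toeplitz matrix of the series of $e^{2\theta-2\theta(a)}$ in $z$. Let $H_+$ be the upper triangular one of $e^{2\theta(-b)-2\theta}$ in $1/z$. Put
$$\xi=(a+b)(2T-X),\quad p_1=(a+b)(2T+X/a^2),\quad p_2=(a+b)(2T+X/b^2).$$
Then, up to a nonzero constant,
$$W=e^{-N\xi/2}\det(I+e^\xi H_+H_-)=e^{-N\xi/2}\sum_{k=0}^Ne^{k\xi}D_k(X,T),\tag{2.6}$$
where the $D_k$ are polynomials and $D_0=D_N=1$.

The entries on the $j$th off-diagonals of $H_-$ and $H_+$ are $p_1^j/j!$ and $p_2^j/j!$, plus terms of lower degree. By the Cauchy–Binet formula, the top-degree part of $D_k$ comes from the corner minors. It equals $d_k^2(p_1p_2)^{k(N-k)}$, where
$$d_k=\det\Big[\frac1{(N-k+i-j)!}\Big]_{i,j=1}^k=\prod_{i=0}^{k-1}\frac{i!}{(N-k+i)!}>0.$$

Let $|X|+|T|$ be large. In the cone $|X-2T|\le|T|$, every $D_k$ is positive and dominates its derivatives. Outside the cone, the term $k=0$ or $k=N$ dominates exponentially. So $W\ne0$ and $\partial_T^2\log W$ is bounded outside a compact set. In particular $W(X,\cdot)\not\equiv0$, and the remaining claims follow from (2.4). ∎

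### 2.3. The two-positon

**Proposition 2.3.** *Let $\mu_*=1.1996\ldots$ be the positive root of $\mu\tanh\mu=1$. The two-positon is regular if and only if $|\mu|<\mu_*$, that is, $\max(a/b,b/a)<e^{2\mu_*}=11.01\ldots$*

*Proof.* Here $D_1=2+p_1p_2$. Moreover $ap_1-bp_2=(a-b)\xi$ and $ap_1+bp_2=(a+b)^2(2T+X)$. By (2.6), $W$ is a nonzero multiple of
$$\cosh^2\frac\xi2-\frac{\xi^2}4\sinh^2\mu+(2T+X)^2\cosh^4\mu .$$
The variables $\xi$ and $2T+X$ are independent. So there is no zero exactly when $\sinh|\mu|<\min_{s>0}(\cosh s)/s=\sinh\mu_*$. ∎

## 3. Singular points of the positons in zero background

### 3.1. Regions of exponential decay

Write $\Sigma=(\sqrt{2|T|}+\sqrt{|X|})^2$.

**Proposition 3.1.** *Every singular point satisfies*
$$|T|\le|X|+N(2+\mu),\qquad |X|\le4|T|+2N(2+\mu).\tag{3.1}$$
*If $XT\le0$, it also satisfies, for every $s>0$,*
$$\Sigma\,\frac{\sinh s}{\cosh(s+2\mu)}\le2N(s+\mu).\tag{3.2}$$

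*Proof.* We may take $T\le0$. Put $s'=s+2\mu$. Let $\|\cdot\|_\mp$ and $\sup_\mp$ be the mean square norm and the supremum on the circles $|z|=e^{-s}$ and $|z|=e^{s'}$. The function $\theta$ is singular only at $z=1$ and $z=-e^{2\mu}$. For a null pair, (2.5) therefore gives
$$\|\hat Q\|_-\le\sup\nolimits_-|e^{2\theta}|\,\|\hat P\|_-,\qquad\|\hat P\|_+\le\sup\nolimits_+|e^{-2\theta}|\,\|\hat Q\|_+ .$$
Also $\|\hat P\|_-\le\|\hat P\|_+$ and $\|\hat Q\|_+\le e^{2N(s+\mu)}\|\hat Q\|_-$. Hence
$$\sup\nolimits_-|e^{2\theta}|\,\sup\nolimits_+|e^{-2\theta}|\ge e^{-2N(s+\mu)}.$$
We have
$$\alpha=\sinh\mu+\cosh\mu\,\frac{1+z}{1-z},\qquad\frac1\alpha=-\sinh\mu+\cosh\mu\,\frac{1-e^{-2\mu}z}{1+e^{-2\mu}z}.$$
The terms $\pm\sinh\mu$ cancel between the two suprema. What remains is
$$\cosh\mu\,\big(m(s,s')+m(s',s)\big)\le2N(s+\mu),$$
where
$$m(s_1,s_2)=\min_\varphi\Big[\frac{2|T|\sinh s_1}{\cosh s_1-\cos\varphi}+\frac{X\sinh s_2}{\cosh s_2+\cos\varphi}\Big].$$
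If $X\ge0$, the Cauchy–Schwarz inequality bounds both values of $m$ below by $\Sigma\sinh s/(2\cosh s')$. This gives (3.2).

For any $X$, take $s=2$. The quotients $\sinh s_j/(\cosh s_j\pm\cos\varphi)$ then lie in $[3/4,4/3]$, so $m\ge\frac32|T|-\frac43|X|$. This gives the first inequality in (3.1). The exchange $X\leftrightarrow2T$ gives the second. ∎

### 3.2. The region of the loop solitons

The loops travel near the line $X=2T$, where Proposition 3.1 gives no information. A topological argument, uniform in $\mu$, covers this region.

**Proposition 3.2.** *There is no singular point with $XT\ge250N^2$.*

*Proof.* Take $X,T>0$ and suppose that $(P,Q)$ is a null pair. Neither entry is identically zero, by (2.2). Put
$$F=\frac PQe^{2\theta},\qquad w=P'Q-PQ'+2\theta'PQ,\qquad\text{so that}\quad\frac{F'}F=\frac w{PQ}.$$
The polynomial $\alpha^2w$ is nonzero and has degree at most $2N$. The function $w$ is the Wronskian of $Qe^{-\theta}$ with $Pe^\theta\pm Qe^{-\theta}$. So it vanishes to order at least $N-1$ at $a$ and at $-b$. The order is at least $N$ if $Q$ vanishes at the point.

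Changing the sign of $P$ if necessary, we make $F>0$ near $+\infty$. If $Q(a)Q(-b)\ne0$, then (2.2) still gives
$$F(a)=-F(-b)\in\{1,-1\}.\tag{3.3}$$

*Step 1: a level curve from $0$ to $\infty$.* For $j=1,\dots,6N$, the curve $\operatorname{Im}\log F=j\pi$ enters the open first quadrant from infinity, asymptotic to the line $\operatorname{Im}\alpha=j\pi/(2T)$. Follow it in the direction of decreasing $|F|$. Stop if it meets a zero of $Pw$ or the boundary of the quadrant.

These arcs are simple and disjoint. A zero of $Pw$ of multiplicity $k$ is the end of at most $2k$ of them, and $Pw$ has at most $3N-1$ zeros in $\mathbb C\setminus\{0\}$. So some arc $\gamma$ does not end at such a zero. It cannot end on the positive real axis, because near a real regular point $F$ is real only on that axis.

Suppose that $\gamma$ ends at $iy$ with $y>0$. Close it to a Jordan curve along the two axes. For a root $\zeta$ of $PQ$, the argument of $\alpha-\zeta$ changes by at most $2\pi$ around the closed curve, and by at most $\pi$ along each axis. So it changes by at most $4\pi$ along $\gamma$. For roots on the axes this follows by continuity. Therefore
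$$2\sqrt{2XT}\le2Ty+X/y=\operatorname{Im}2\theta(iy)\le6N\pi+8\pi(N-1)<14\pi N,$$
which contradicts $XT\ge250N^2$.

So $\gamma$ never stops. Since $F$ has a limit along $\gamma$, the cluster set of $\gamma$ is connected and countable. Hence $\gamma$ tends to $0$ or to $\infty$. Near these points $\arg(P/Q)$ is bounded in the quadrant, so $\operatorname{Im}\theta$ is bounded along $\gamma$. A return to $\infty$ would then force $|F|\to\infty$. Thus $\gamma$ tends to $0$, with $\operatorname{Im}(1/\alpha)$ bounded.

*Step 2: counting zeros.* Let $\Omega$ be the domain between $\gamma$ and $\bar\gamma$. It contains the positive real axis. Inside $\Omega$, $F\to0$ as $\alpha\to0$ and $F\to\infty$ as $\alpha\to\infty$.

On both curves, oriented from $0$ to $\infty$, we have $(F'/F)\,d\alpha>0$. So $\arg(F'/F)$ is minus the direction of the tangent. At the two ends of $\Omega$ we have $F'/F\sim X/\alpha^2$ and $F'/F\to2T$, so this argument tends to $0$ modulo $2\pi$.

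Cut off the two ends by vertical segments. The four corners tend to right angles, so by the theorem of turning tangents the two curves have total turning zero. Hence $F'/F$ has winding number zero along the boundary. It follows that $w$ and $PQ$ have equally many zeros in $\Omega$.

The same reasoning applies to $1/F(-\alpha)=e^{2\theta}Q(-\alpha)/P(-\alpha)$. It gives a domain $\Omega'$ in the left half-plane with the same property. Now $w$ has at least $N-1$ zeros in each domain, while $\deg PQ\le2N-2$. We conclude the following:

- $\deg P=\deg Q=N-1$, and $PQ$ has exactly $N-1$ zeros in each of $\Omega$ and $\Omega'$.
- In $\Omega\cup\Omega'$, $w$ vanishes only at $a$ and $-b$, to order exactly $N-1$.

In particular (3.3) holds. All zeros of $PQ$ are simple, since a multiple zero would be a zero of $w$.

*Step 3: signs.* Neither $F$ nor $1/F$ maps a subinterval of $(0,\infty)$ diffeomorphically onto $\mathbb R$. To see this, note that $F$ is real on the boundary curves and tends to $0$ or $\infty$ at the ends. Its only possible critical value in $\Omega$ is real. So $F|_\Omega$ is a covering over $\mathbb C\setminus\mathbb R$. The inverse of such a diffeomorphism would then extend to both half-planes. It would be a nonconstant entire function with values in the right half-plane, contradicting Liouville's theorem. The same holds for $1/F$.

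If $Q$ had a largest zero $x_0\in(a,\infty)$, then $F$ would map $(x_0,\infty)$ diffeomorphically onto $\mathbb R$. If $P$ had a smallest zero $x_0\in(0,a)$, then $1/F$ would do the same on $(0,x_0)$. So the zeros of $PQ$ in $(a,\infty)$ are precisely the positive zeros of $P$.

Nonreal zeros come in conjugate pairs. Therefore $\operatorname{sgn}F(a)=(-1)^n$, where $n$ is the number of zeros of $P$ in $\Omega$. In the same way $\operatorname{sgn}F(-b)=(-1)^{n'}$, where $n'$ is the number of zeros of $Q$ in $\Omega'$. By Step 2, $Q$ has $N-1-n$ zeros in $\Omega$, so $n'=n$. This contradicts (3.3). ∎

**Corollary 3.3.** *There is an absolute constant $C_1$ such that, for $0\le\mu\le1$, every singular point satisfies $|X|+|T|\le C_1N$.*

*Proof.* For $XT\le0$, use (3.2) with $s=2$. For $XT>0$, Proposition 3.2 gives $\min(|X|,|T|)\le16N$, and (3.1) bounds the other coordinate. ∎

## 4. The regular positons and singular positons of the RST nonlocal short pulse equation

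**Theorem 4.1.** *There are absolute constants $c,C>0$ such that the following hold for all $N\ge2$ and $a,b>0$, with $\mu=\frac12\log(a/b)$.*

*(i) If $|\mu|\le c\,\dfrac{\log N}N$, the $N$-positon is regular and $qr$ is bounded.*

*(ii) If $|\mu|\ge\dfrac{\log N+C}{N-1}$, the $N$-positon has a singular point, and $qr$ blows up at a finite time.*

Throughout this section, the constants in $O(\cdot)$ are absolute.

### 4.1. Regular positons

Fix $(X,T)$ with $|X|+|T|\le C_1N$, and regard $\mu$ as a time variable. Where $W\ne0$, define
$$\Psi=(\det M)^{-1/2}Me^{\theta\sigma_3},\qquad A=\Psi_\alpha\Psi^{-1},\qquad B=\Psi_\mu\Psi^{-1}.$$
By (2.2), near $\alpha=a$ the matrix $\Psi\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ is an invertible analytic matrix times $(\alpha-a)^{N\sigma_3/2}$. Near $-b$ it is such a matrix times $(\alpha+b)^{-N\sigma_3/2}$.

Hence $A$ is rational and bounded at infinity. It has at most a double pole at $0$, and simple poles at $a$ and $-b$ with residues $A_+$ and $A_-$. The matrix $B$ is analytic at $0$ and vanishes at infinity. Comparing principal parts and cross-differentiating, we obtain
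$$B=-\frac{aA_+}{\alpha-a}-\frac{bA_-}{\alpha+b},\qquad A_\mu=B_\alpha+[B,A].\tag{4.1}$$

We shall see that $A=O(N)$ at $\mu=0$. By itself, this controls (4.1) only for $\mu=O(1/N)$. The logarithm is gained because the initial value is almost stationary, up to conjugation by a constant matrix.

Let $\mu=0$. By (2.3), $\hat M=M/(\alpha+1)^N$ is a polynomial in $z$ of degree at most $N$ that is unitary on $|z|=1$. Thus $\Psi=z^{-N/2}\hat Me^{\theta\sigma_3}$ is unitary for $\alpha=iy$. Bernstein's inequality gives $\|d\hat M/dz\|\le N$ there. With $L=\alpha A$ and $S=\Psi\sigma_3\Psi^{-1}$, it follows that
$$\Big\|L(iy)-i\Big(Ty-\frac X{2y}\Big)S\Big\|\le\frac{3Ny}{1+y^2}\qquad(y>0).\tag{4.2}$$
The matrix $\alpha^2(\alpha^2-1)A$ is a polynomial of degree at most $4$. By (4.2) on $1\le y\le2$, its coefficients are $O(N)$.

**Proposition 4.2.** *Let $\mu=0$, let $N$ be large, and put $\varepsilon=N^{-1/8}$. Suppose that $XT>0$ or $\Sigma\le2N(1+\varepsilon)$. Then $L(iy)=O(\varepsilon N)$ for some $y>0$.*

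*Proof.* Write $\alpha=ie^s$, so that $\Psi_s=L\Psi$. Up to a change of sign of $(X,T)$, there are three cases.

**Case 4.1:** $\min(|X|,|T|)\le\varepsilon^2N$. Use (4.2) with $y=\varepsilon$ if $|X|\le\varepsilon^2N$, and with $y=1/\varepsilon$ otherwise.

**Case 4.2:** $X,T>\varepsilon^2N$. Suppose that $\omega=\|L\|\ge\varepsilon N$ for all $y\in[\varepsilon^2,\varepsilon^{-2}]$. On this interval $L_s$ and $L_{ss}$ are $O(N\varepsilon^{-2})$.

The matrix $L$ is traceless and anti-Hermitian, so $L=i\omega H$ with $H^2=I$. Put $Y=[H,H_s]/(4i\omega)$. Since $H_s$ anticommutes with $H$, we have $[L,Y]=H_s$. Using $S_s=[L,S]$, we find
$$\frac d{ds}\operatorname{tr}\big((H+Y)S\big)=\operatorname{tr}(Y_sS).$$
Moreover
$$Y=O\Big(\frac{\|L_s\|}{\omega^2}\Big)=O(\varepsilon^4),\qquad Y_s=O\Big(\frac{\|L_{ss}\|}{\omega^2}+\frac{\|L_s\|^2}{\omega^3}\Big)=O(\varepsilon).$$
So $\operatorname{tr}(HS)$ changes by $O(\varepsilon\log(1/\varepsilon))$ over the interval.

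But (4.2) gives $H=-S+O(\varepsilon^2)$ at $y=\varepsilon^2$, and $H=S+O(\varepsilon^2)$ at $y=\varepsilon^{-2}$. Hence $\operatorname{tr}(HS)$ changes by almost $4$. This is a contradiction for large $N$.

**Case 4.3:** $T<0<X$ and $\Sigma\le2N(1+\varepsilon)$. In the right half-plane $|z|<1$ we have $|e^{2\theta}|\le1$ and $\|\hat M\|\le1$. By (2.2), the vector $h=z^{-N}\hat M(e^{2\theta},1)^{\mathsf T}$ is analytic there. The maximum principle, on circles tending to $|z|=1$, gives $\|h\|\le\sqrt2$.

Put $\Theta=\theta-\frac N2\log z$. Then
$$\Psi(1,0)^{\mathsf T}=e^{\Theta}\hat M(1,0)^{\mathsf T},\qquad\Psi(1,1)^{\mathsf T}=e^{-\Theta}h.$$
Thus $\|\Psi\|\le4e^{|\operatorname{Re}\Theta|}$. The same bound holds in the left half-plane, because (2.3) gives $\|\Psi(-\bar\alpha)\|=\|\Psi(\alpha)^{-1}\|=\|\Psi(\alpha)\|$.

At $\alpha=iy$ we have $\operatorname{Re}\Theta=0$ and
$$\Theta_s=-\frac{iy}{2(1+y^2)}\big(\beta(y)-2N\big),\qquad\beta(y)=\Big(2|T|+\frac X{y^2}\Big)(1+y^2).$$
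The range of $\beta$ is $[\Sigma,\infty)$, so we can choose $y=e^{s_0}$ with $\beta(y)=2N(1+\varepsilon)$. At this point $|\Theta_s|\le\varepsilon N$ and $|T|y+X/(2y)\le N$. The second bound implies $\Theta_{ss}=O(N)$ on the complex disc $|s-s_0|\le1/2$.

Since $\varepsilon^2N\ge1$, it follows that $\operatorname{Re}\Theta=O(1)$, and hence $\Psi=O(1)$, on the disc $|s-s_0|\le1/(\varepsilon N)$. Cauchy's estimate now gives $\|L(iy)\|=\|\Psi_s(s_0)\|=O(\varepsilon N)$. ∎

Let $\Gamma$ be the union of the two circles $|\alpha\mp1|=\frac12$. Denote the values of $A$ and $B$ at $\mu=0$ by $A^0$ and $B^0$. Both are $O(N)$ on $\Gamma$.

**Proposition 4.3.** *Under the hypotheses of Proposition 4.2, there is a matrix $K=O(N)$, independent of $\alpha$, such that $[B^0-K,A^0]=O(\varepsilon N^2)$ on $\Gamma$.*

*Proof.* Take $y$ from Proposition 4.2, and put $\chi=(1+y^2)\alpha^2/(\alpha^2+y^2)$. This function has a double zero at $0$ and equals $1$ at $\pm1$. So $J=B^0+\chi A^0$ has poles only at $\pm iy$, and
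$$J(\alpha)=J(\infty)+\frac{1+y^2}2\Big(\frac{L(iy)}{\alpha-iy}+\frac{L(-iy)}{\alpha+iy}\Big).$$
Here $L(-iy)$ is the complex conjugate of $L(iy)$.

On $\Gamma$, the quantities $|\alpha\pm iy|^2$ are bounded below by an absolute multiple of $1+y^2$. Therefore $J=O(N)$ and $J(\alpha)-J(3/2)=O(\varepsilon N)$ on $\Gamma$. Take $K=J(3/2)$, and note that $[B^0-K,A^0]=[J-K,A^0]$. ∎

*Proof of Theorem 4.1(i).* Let $N$ be large and $0\le\mu\le c\log N/N$ with $c\le1$. Then $\mu\le\varepsilon^3$. By Corollary 3.3, we need only consider $|X|+|T|\le C_1N$.

If $XT\le0$ and $\Sigma>2N(1+\varepsilon)$, take $s=\varepsilon$ in (3.2). At a singular point this would give $\varepsilon+\varepsilon^2+O(\varepsilon^3)\le\varepsilon+\varepsilon^3$, which is false. At all other points Proposition 4.3 applies.

Fix such a point, and suppose that $W$ first vanishes there at some $\mu_1\le c\log N/N$. By Proposition 2.1, $\mu_1>0$.

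The residues $A_\pm$ are contour integrals over $\Gamma$. So (4.1) expresses $B$ as $\mathcal B_\mu A$, where $\mathcal B_\mu$ is a linear operator that commutes with constant conjugations. In the supremum norm on $\Gamma$, the operators $\mathcal B_\mu$ and $\partial_\alpha\mathcal B_\mu$ are $O(1)$, and $\mathcal B_\mu-\mathcal B_0=O(\mu)$. For $\mu<\mu_1$, the matrix $\tilde A=e^{-\mu K}Ae^{\mu K}$ satisfies
$$\tilde A_\mu=\partial_\alpha\mathcal B_\mu\tilde A+[\mathcal B_\mu\tilde A-K,\tilde A].$$
Put $D=\tilde A-A^0$. As long as $\|D\|\le N$, Proposition 4.3 gives
$$\|D_\mu\|=O\big(N+\mu N^2+\varepsilon N^2+N\|D\|\big)\le C_2N\big(\|D\|+\varepsilon N\big),$$
with $C_2\geq 1$ absolute. By Gronwall's inequality,
$$\|D\|\le\varepsilon N\big(e^{C_2N\mu}-1\big).$$
For $c\le1/(8C_2)$, the right side is at most $N-\varepsilon N$. The assumption $\|D\|\le N$ therefore persists on all of $[0,\mu_1)$.

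Hence $A_\pm$ stay bounded on $[0,\mu_1)$. Integrating $\Psi_\mu=B\Psi$ on the circle $|\alpha|=3$ shows that the coefficients of $M$ stay bounded too. A subsequential limit is a monic solution of (2.2) at $\mu_1$. Proposition 2.1 then gives $W\ne0$ there, a contradiction.

Finitely many orders $N$ remain. For each of them, $W$ is continuous in $(X,T,\mu)$ and has no zero at $\mu=0$. By Corollary 3.3, it has no zero for small $\mu$ either. Decreasing $c$ covers these orders. The boundedness of $qr$ follows from Proposition 2.2. ∎

### 4.2. Singular positons

*Proof of Theorem 4.1(ii).* We construct a null pair. Let $\delta>0$ be a small absolute constant, and assume
$$(a/b)^{N-1}\ge\delta^{-4}N^2.$$
This is the hypothesis of (ii) with $C=2\log(1/\delta)$. Put
$$\Lambda=(-a/b)^N,\quad R_0=\frac{\delta b}N,\quad R_\infty=\frac{aN}\delta,\quad\kappa=\frac{R_0}{R_\infty},\quad\eta=(|\Lambda|\kappa)^{-1/2}.$$
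The assumption says that $\eta\le\delta$. For $\nu\in[\frac12,2]$, choose
$$T=\frac\eta{R_\infty},\qquad X=-\frac{2\nu}{\Lambda T}.$$

For a Laurent series $\sum c_k\alpha^k$, let $\|\cdot\|_0$ and $\|\cdot\|_\infty$ be the Banach algebra norms $\sum|c_k|R_0^k$ and $\sum|c_k|R_\infty^k$. Let $\Pi_-$ and $\Pi_+$ keep the negative and the nonnegative powers. Split $\theta=\theta_0+\theta_\infty$, with $\theta_0=-X/(2\alpha)$ and $\theta_\infty=T\alpha$. Then
$$\|\theta_0\|_0=\nu\eta,\qquad\|\theta_\infty\|_\infty=\eta,\qquad\|(z^N/\Lambda)^{\pm1}-1\|_0+\|z^{\pm N}-1\|_\infty=O(\delta).$$

We seek $\phi=\phi_-+\phi_+$ and $\psi=\psi_-+\psi_+$, split by $\Pi_\mp$, such that
$$\begin{aligned}
\phi_-&=\Pi_-\big[(1-\cosh\theta_0)\phi+z^{-N}\psi\sinh\theta_0\big],\\
\psi_-&=\Pi_-\big[(1-\cosh\theta_0)\psi+z^{N}\phi\sinh\theta_0\big],\\
\phi_+&=\Pi_+\big[(1-\cosh\theta_\infty)\phi+z^{-N}\psi\sinh\theta_\infty\big],\\
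\psi_+&=\Pi_+\big[(1-\cosh\theta_\infty)\psi+z^{N}\phi\sinh\theta_\infty\big].
\end{aligned}\tag{4.3}$$
The first two equations are read on $|\alpha|=R_0$ and the last two on $|\alpha|=R_\infty$.

A nonzero real solution gives a null pair. Indeed, put $f=(\alpha-a)^N\phi$ and $g=(\alpha+b)^N\psi$ in the annulus between the two circles, which contains $a$ and $-b$. Let
$$P=\tfrac12(f+g)e^{-\theta},\qquad Q=\tfrac12(f-g)e^{\theta}.$$
Then (2.2) holds, and $(P+Q,P-Q)^{\mathsf T}=e^{-\theta\sigma_1}(f,g)^{\mathsf T}$. The first two equations say that $e^{-\theta_0\sigma_1}(f,g)^{\mathsf T}$ extends analytically into the inner disc. The last two say that $e^{-\theta_\infty\sigma_1}(f,g)^{\mathsf T}$ extends outside the outer circle and is $O(\alpha^{N-1})$. So $P$ and $Q$ are polynomials of degree at most $N-1$.

Let $\mathcal K_\nu$ be the linear operator defined by the right sides of (4.3). We use the norm
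$$\|\phi_+\|_\infty+\|\psi_+\|_\infty+\eta^{-1}\|\phi_-\|_0+(|\Lambda|\eta)^{-1}\|\psi_-\|_0 .$$
We have $\|\phi_+\|_0\le\|\phi_+\|_\infty$ and $\|\phi_-\|_\infty\le\kappa\|\phi_-\|_0$, and likewise for $\psi$. Also $\kappa|\Lambda|\eta=1/\eta$. Hence on the unit ball
$$\|\phi\|_0,\ \|\phi\|_\infty\le2,\qquad\|\psi\|_0\le2|\Lambda|\eta,\qquad\|\psi\|_\infty\le2/\eta .$$
Let $\psi_{-1}$ be the coefficient of $1/\alpha$ in $\psi$. In their respective norms, the four right sides of (4.3) are
$$O(\eta^2),\qquad\Lambda\theta_0\phi_+(0)+O(\delta|\Lambda|\eta),\qquad T\psi_{-1}+O(\delta),\qquad O(\eta).$$

Thus $\mathcal K_\nu=\mathcal K^0_\nu+O(\delta)$, where $\mathcal K_\nu^0$ consists of the two explicit terms. The operator $\mathcal K^0_\nu$ has rank two and norm $O(1)$. Since $-\Lambda XT/2=\nu$, it satisfies $(\mathcal K_\nu^0)^3=\nu\mathcal K_\nu^0$ and has the simple eigenvalues $\pm\sqrt\nu$. Its resolvent is therefore $O(1)$ on the circle of radius $1/4$ about $\sqrt\nu$.

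For small $\delta$, the operator $\mathcal K_\nu$ has exactly one eigenvalue inside this circle, and this eigenvalue depends continuously on $\nu$. It is real and has a real eigenvector, because $\mathcal K_\nu$ preserves real Laurent coefficients. It is less than $1$ at $\nu=\frac12$ and greater than $1$ at $\nu=2$. So it equals $1$ for some $\nu$, and the corresponding point $(X,T)$ is singular. Proposition 2.2 gives the blow-up of $qr$. ∎

This construction also applies to the multi-solitons and mixed solutions of [1]. These have real nonzero parameters $\alpha_1,\dots,\alpha_{2N}$, repeated according to multiplicity. The first condition in (2.2) is imposed at the odd-indexed parameters and the second at the even-indexed ones.

**Corollary 4.4.** *Let $\Lambda=\prod_{j=1}^N\alpha_{2j-1}/\alpha_{2j}$, and let $\delta$ be as above. The denominator of such a solution has a real zero whenever*
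$$\max\big(|\Lambda|,|\Lambda|^{-1}\big)\ge\delta^{-4}\sum_j|\alpha_j|\,\sum_j|\alpha_j|^{-1}.$$

*Proof.* The map $Q\mapsto-Q$ exchanges the two conditions, so we may assume $|\Lambda|\ge1$. Repeat the preceding proof with $\prod_j(\alpha-\alpha_{2j-1})$ and $\prod_j(\alpha-\alpha_{2j})$ in place of $(\alpha-a)^N$ and $(\alpha+b)^N$. Take $R_0=\delta/\sum_j|\alpha_j|^{-1}$ and $R_\infty=\delta^{-1}\sum_j|\alpha_j|$. All the estimates are unchanged. ∎

## 5. Conclusions

The positon formula of [1] defines a global solution of the RST nonlocal short pulse equation only when its two eigenvalues are close enough to being conjugate. We have determined how close, up to an absolute constant factor, at every order. The smallest singular mismatch and the supremum of the regular mismatches both lie between $c\log N/N$ and $(\log N+C)/(N-1)$. For $N=2$ both equal the positive root of $\mu\tanh\mu=1$.

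For fixed $a\ne b$, only finitely many orders are therefore regular. The singular points form a compact set in the $(X,T)$-plane, so long-time asymptotics cannot detect them.

Some questions remain open. We have not found the best constant in front of $\log N/N$, nor shown that the regular mismatches form an interval when $N\ge3$. For mixed solutions, and for $\alpha_1\alpha_2>0$, we have only the singularity criterion of Corollary 4.4.

## References

[1] J. Shan, M. Li, The dynamic of the positons for the reverse space-time nonlocal short pulse equation, arXiv:2405.18197.

[2] T. Schäfer, C.E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, Physica D 196 (2004).

[3] A. Sakovich, S. Sakovich, The short pulse equation is integrable, J. Phys. Soc. Jpn. 74 (2005).

[4] M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017).

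[5] B. Yang, J. Yang, Transformations between nonlocal and local integrable equations, Stud. Appl. Math. 140 (2018).

[6] Y. Hanif, H. Sarfraz, U. Saleem, Dynamics of loop soliton solutions of PT-symmetric nonlocal short pulse equation, Nonlinear Dyn. 100 (2020).

[7] X. Wang, J. He, Darboux transformation and general soliton solutions for the reverse space-time nonlocal short pulse equation, Physica D 446 (2023).

[8] V.B. Matveev, Generalized Wronskian formula for solutions of the KdV equations: first applications, Phys. Lett. A 166 (1992).

[9] C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schrödinger equation, Nonlinearity 30 (2017).

[10] D. Bilman, R. Buckingham, Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation, arXiv:1807.09058.

[11] D. Bilman, R. Buckingham, D.-S. Wang, Far-field asymptotics for multiple-pole solitons in the large-order limit, arXiv:1911.04327.

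[12] J. Yang, General $N$-solitons and their dynamics in several nonlocal nonlinear Schrödinger equations, arXiv:1712.01181.

[13] B. Yang, Y. Chen, Dynamics of high-order solitons in the nonlocal nonlinear Schrödinger equations, arXiv:1802.05498.

[14] X. Zhou, The Riemann–Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989).

[15] M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).

[16] T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Jpn. 5 (1950).

[17] A. Eremenko, A. Gabrielov, Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, Ann. of Math. 155 (2002).
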